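\documentclass[aps,prl,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{Exact Critical Scaling and Metabolic Pinning in a Ginzburg--Landau Theory of Neural Cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recent Ginzburg--Landau theory of cognition proposes that a structural susceptibility diverges with exponent $3/2$ at an instability threshold, and that this accounts for the avalanche exponent $3/2$. We show that its Euclidean functional has no positive threshold and allows only the exponent $2$. We then place the same three terms (gradient energy, structural cost and entropy) on the space of cascades of a finite weighted network, and determine the critical behavior without any ansatz. The gradient term shifts the threshold and couples each event to its entire progeny. Nevertheless, whenever the threshold $K_c$ is positive, we prove that the susceptibility diverges as $(K-K_c)^{-3/2}$ and that critical cascade sizes follow $s^{-3/2}$. The two amplitudes have the universal ratio $\sqrt\pi/2$, independent of the network and of the gradient strength. The cascade radius diverges with exponent $1/4$, and a large metabolic budget $J$ pins the system within a distance of order $J^{-2}$ of the threshold.
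\end{abstract}

\maketitle

Every spike has a metabolic price~\cite{attwell}, yet cortical activity often comes in cascades of widely varying size, with $P(s)\sim s^{-\tau}$ and $\tau\approx3/2$~\cite{beggs}. Critical branching processes reproduce this law~\cite{zapperi,munoz}, and stochastic Landau--Ginzburg dynamics can generate it near a synchronization transition~\cite{disanto}. It is natural to ask whether a free energy can explain both the law and the proximity to criticality that it requires.

Kim~\cite{kim} proposed such a free energy, controlled by a stiffness $K$ and a temperature $\alpha$. From a Gaussian ansatz, that work inferred a susceptibility $\chi\sim K^{-\gamma}$ with $\gamma=3/2$ and an attention scale $L\sim(\alpha/K)^{1/4}$. It also postulated a collapse threshold $K_c$ and metabolic pinning at $\Gamma=K/\alpha\approx1$. The equality $\gamma=\tau$ was offered as a consistency argument, and its derivation was left open.

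That derivation cannot be carried out in the original setting. The susceptibility of Ref.~\cite{kim} contains a term $\alpha/2K^2$, which dominates the $K^{-3/2}$ term as $K\to0$. Removing the ansatz does not help. With harmonic confinement in $\nu$ dimensions, the exact free energy is finite for every $K>0$ and satisfies
\begin{equation}
F=\frac{\nu\alpha}{2}\ln\frac{K}{2\pi\alpha}+O(K),
\label{eq:euclid}
\end{equation}
so the only possible exponent is $\gamma=2$.

In this work, we keep the three terms of the functional and let the field live on the space of cascades. Both exponents, a positive threshold and the pinning then follow from one variational problem, on a general network and at finite gradient strength. Complete proofs are given in the Supplementary Material.

Consider a finite, strongly connected directed graph of neural populations, with loops and parallel links allowed. Each node has at least two outgoing links, with positive weights $b_i$ that sum to one. Let $b_*<1$ be the largest weight. A transmission along link $i$ can trigger one transmission along each link leaving its endpoint. Starting from a stimulated link $o$, these possibilities form an infinite tree whose vertices are labeled by links.

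A \emph{cascade} $x$ is a finite, possibly empty, set of vertices that contains the ancestors of each of its members. Its size is $s(x)$ and its reference weight is $w(x)=\prod_{v\in x}b_v$. We write $\partial x$ for the set of vertices that can be added to it. For a probability distribution $\rho(x)$ with finite mean size, define
\begin{align}
\cF[\rho]&=D\,\cG[\rho]+K\av{s}+\alpha\av{\ln(\rho/w)},\label{eq:F}\\
\cG[\rho]&=\sum_x\sum_{v\in\partial x}\Big(\sqrt{b_v\rho(x)}-\sqrt{\rho(x+v)}\Big)^2,\nonumber
\end{align}
with $D\ge0$ and $\alpha>0$. The gradient energy $\cG$ is the discrete form of $\int|\nabla\sqrt\rho|^2$, which is the expression that has the $L^{-2}$ scaling used in Ref.~\cite{kim}. We set $F(K)=\inf\cF$ and $\chi=-\partial_K^2F$. The threshold $K_c=\alpha\Gamma_c$ is the stiffness below which $F=-\infty$.

Our first result locates the threshold. If $\Gamma_0$ denotes its value at $D=0$, then
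\begin{equation}
1-b_*\le\Gamma_0\le1,\qquad
\Big(1-\frac{D}{6\alpha}\Big)\Gamma_0\le\Gamma_c\le\Gamma_0,
\label{eq:bounds}
\end{equation}
and $\Gamma_c<\Gamma_0$ whenever $D>0$. In particular, $K_c>0$ for all $D<6\alpha$. Any network with many weak links and $D\lesssim\alpha$ has $\Gamma_c\approx1$.

Our main result holds for every such network and every $D$ for which $K_c>0$. For $K>K_c$, Eq.~(\ref{eq:F}) has a unique minimizer. As $\delta=(K-K_c)/\alpha\to0^+$, its size distribution converges to a limit $P_c(s)$. There is a single constant $B>0$ such that
\begin{align}
\av{s}&\simeq(2B\delta)^{-1/2},\label{eq:mean}\\
\alpha\chi&\simeq(8B)^{-1/2}\,\delta^{-3/2},\label{eq:chi}\\
P_c(s)&\simeq(2\pi B)^{-1/2}\,s^{-3/2}\quad(s\to\infty).\label{eq:P}
\end{align}
Here $\simeq$ means that the ratio of the two sides tends to one. Thus $\gamma=\tau=3/2$, and
\begin{equation}
\frac{\lim_{\delta\to0}\delta^{3/2}\alpha\chi}{\lim_{s\to\infty}s^{3/2}P_c(s)}=\frac{\sqrt\pi}{2}.
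\label{eq:ratio}
\end{equation}
The cutoff function is universal as well. When cascades are sampled in proportion to their size, the law of $y=\delta s$ converges to the density $y^{-1/2}e^{-y}/\sqrt\pi$.

The case $D=0$ is classical. The minimizer is then a branching process, and the square-root singularity behind Eqs.~(\ref{eq:mean})--(\ref{eq:P}) is that of simply generated trees and mean-field branched polymers~\cite{otter,meirmoon,bialas}. On networks it follows from the Drmota--Lalley--Woods theorem~\cite{flajolet}. These results rely on weights that factorize over vertices or links, which gives a closed finite system of equations.

The case $D>0$, which to our knowledge has not been treated, lacks this property. The gradient energy is proportional to the cascade size, so it competes with the other two terms at the threshold. The minimizer solves a logarithmic Schr\"odinger equation~\cite{bbm,claisse} on the space of trees, with the moves of the birth-and-death process of Ref.~\cite{fayolle}. The key step is to show that its logarithm is an additive functional~\cite{janson}:
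\begin{equation}
\rho(x)\propto\prod_{v\in x}z_v\,e^{f(x_v)},\qquad 0\le f(x)\le C\kappa^{H(x)}.
\label{eq:toll}
\end{equation}
Here $z_v$ depends only on the label of $v$, $x_v$ is the subtree rooted at $v$, $H$ is the number of generations, and $\kappa<1$. Each event thus interacts with its entire progeny, but the interaction decays exponentially with height. This decay is enough to preserve the singularity.

The solution also explains why the two exponents agree. We prove that
\begin{equation}
0\le\Var(s)-\alpha\chi\le C\av{s},\qquad \Var(s)\simeq B\av{s}^3.
\label{eq:fdt}
\end{equation}
The susceptibility is therefore asymptotically the second moment of the size distribution. A law $s^{-\tau}$ cut off at $s\sim1/\delta$ gives $\gamma=3-\tau$, and $3/2$ is the only value at which $\gamma=\tau$. The effective branching ratio $\sigma$ obeys $1-\sigma\propto\delta^{1/2}$. Hence the mean size diverges as $(1-\sigma)^{-1}$ and $\chi$ as $(1-\sigma)^{-3}$, which resolves the mismatch between the exponents $1$ and $3/2$ noted in Ref.~\cite{kim}.

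To define an attention scale, let each transmission displace activity by an independent centered step of mean square $\ell^2$. The mean square distance $L^2$ of an event from the origin of its cascade then satisfies
\begin{equation}
L^2\simeq\frac{\ell^2}{1-\sigma},\qquad L\propto\Big(\frac{\alpha}{K-K_c}\Big)^{1/4}.
\label{eq:L}
\end{equation}
Integrating Eq.~(\ref{eq:mean}) gives the singular free energy $\sqrt{2\alpha(K-K_c)/B}$. The scaling forms proposed in Ref.~\cite{kim} for $F$, $\chi$ and $L$ therefore all hold in this model, with $K$ replaced by $K-K_c$. The proposed saturation of the capacity does not. If $D\propto\alpha$, homogeneity gives $-\alpha\partial_\alpha^2F=\alpha\Gamma^2\chi$, so the capacity diverges with $\chi$.

Pinning follows when the metabolic budget, and not the stiffness, is prescribed. Fix the mean number of events per stimulus, $\av{s}=J$, and minimize the gradient and entropy terms. Then $K$ is a Lagrange multiplier, every $J>0$ selects a unique $K>K_c$, and for large $J$
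\begin{equation}
\Gamma-\Gamma_c\simeq\frac{1}{2BJ^2},\qquad \alpha\chi\simeq BJ^3.
\label{eq:pin}
\end{equation}
Any sufficiently large budget therefore places the system near the threshold, with no further tuning.

Two consequences can be tested without measuring $K$ or $\alpha$. (i)~\emph{Amplitudes}: the constant $B=\lim\Var(s)/\av{s}^3$ must also fix the prefactor in Eq.~(\ref{eq:P}). (ii)~\emph{Spread}: the radius of evoked activity must grow as $L\propto\av{s}^{1/2}$. The limitations are as follows. Cascades are trees, so collisions between branches are neglected, and these can change the exponents in low dimensions. The pinned state is a constrained minimizer, and we do not derive a regulatory dynamics that reaches it. If $D$ is so large that $K_c\le0$, there is no transition at positive stiffness, and we make no claim about the exponents.

In summary, a free energy with gradient, cost and entropy terms on the space of cascades has $\gamma=\tau=3/2$ at every transition that occurs at positive stiffness. The network and the gradient term change the threshold and one amplitude. They leave the exponents, the cutoff function and the ratio~(\ref{eq:ratio}) unchanged.

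\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\Large\bf Supplementary Material}
\end{center}

This Supplementary Material proves the results stated in the main text. We write $d=D/\alpha$, let $k$ be the largest out-degree, and let $\ch(i)$ be the set of links leaving the endpoint of link $i$. From Sec.~S2 on, $\Gamma>0$ unless stated otherwise. The positive constants $c$ and $C$ may change from line to line. They depend on the network and on $d$, and are uniform for $\Gamma$ in compact subsets of $(0,\infty)$.

\section{S1. THE EUCLIDEAN FUNCTIONAL}

Consider probability densities on $\mathbb{R}^\nu$ with energy $D\cG+\int(\frac12K|x|^2\rho+\alpha\rho\ln\rho)$. Here $\cG$ is either $\int|\nabla\rho|^2$, as written in Ref.~\cite{kim}, or $\int|\nabla\sqrt\rho|^2$.

By the Gibbs inequality, the last two terms are at least $\frac{\nu\alpha}{2}\ln(K/2\pi\alpha)$, with equality for the Gaussian of variance $L^2=\alpha/K$ per coordinate. For this Gaussian, $\cG\propto L^{-\nu-2}$ in the first case and $\cG\propto L^{-2}$ in the second. Since $\cG\ge0$ for every density, Eq.~(\ref{eq:euclid}) follows.

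Suppose that $\chi\simeq\chi_0K^{-\gamma}$ as $K\to0$. Integrating twice shows that $F$ is bounded if $\gamma<2$ and diverges as a power if $\gamma>2$. Hence $\gamma=2$ and $\chi_0=\nu\alpha/2$.

\section{S2. FIELD EQUATION ON THE SPACE OF CASCADES}

\subsection{S2.1. Finite-Height Approximation}

We treat all root labels $i$ together and omit the index when possible. A \emph{move} $x\to y$ adds a vertex or removes a leaf. Put $r(x,x+v)=b_v$, $r(x+v,x)=1$ and $\varphi(t)=1-e^{-t/2}$. With $\rho\propto we^{-h}$ and a suitable additive constant in $h$, the Euler--Lagrange equation of Eq.~(\ref{eq:F}) is
\begin{equation}
h(x)=\Gamma s(x)+d\sum_{y}r(x,y)\,\varphi\big(h(y)-h(x)\big).
\label{eq:EL}
\end{equation}
The passage to $h$ is the logarithmic transformation of stochastic control~\cite{fleming,claisse}.

First restrict to the finite set $H(x)\le n$, omitting the moves that leave it. The restricted functional has a strictly positive minimizer, because $\rho\ln\rho$ has infinite slope at zero. This gives a solution $h^{[n]}$.

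Since $\varphi$ is increasing, evaluating at a maximum of the difference shows that every subsolution lies below every supersolution. In particular, $h^{[n]}$ is unique. The same comparison principle holds for $1-\cL$ whenever $\cL$ is a Markov generator on a finite set.

\subsection{S2.2. Bounds on the Gradient}

Let $\theta>0$ solve $\theta+2d(e^{\theta/2}-1)=\Gamma$. We claim that $h=h^{[n]}$ satisfies
\begin{equation}
\theta\le h(x+v)-h(x)\le\Gamma+d.
\label{eq:grad}
\end{equation}
Below, $\Delta$ denotes the change of $h$ under a move.

\textbf{Lower bound.} Choose nested cascades $x\subseteq y$ that minimize $h(y)-h(x)-\theta p$, where $p=s(y)-s(x)$. Subtract Eq.~(\ref{eq:EL}) at $x$ from that at $y$. A move available to both cascades preserves nesting and $p$. By minimality it changes $h(y)$ at least as much as $h(x)$, so it contributes a nonnegative amount. Each remaining move preserves nesting when performed alone. Minimality bounds its contribution, in units of $d$, as follows.
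\begin{itemize}
\item If $y$ adds a vertex, then $\Delta\ge\theta$ and the contribution is nonnegative.
\item If $x$ removes a leaf, then $\Delta\le-\theta$ and the contribution is nonnegative.
\item If $y$ removes a vertex of $y\setminus x$, then $\Delta\ge-\theta$ and the contribution is at least $-(e^{\theta/2}-1)$.
\item If $x$ adds a vertex of $y\setminus x$, then $\Delta\le\theta$ and the contribution is at least $-(e^{\theta/2}-1)$.
\end{itemize}
Each of the last two kinds occurs at most $p$ times. The minimum is therefore at least $p[\Gamma-\theta-2d(e^{\theta/2}-1)]=0$.

\textbf{Upper bound.} Let $g>0$ be the largest increment, attained at $x$ and $y=x+v$, and subtract the two equations again. Common moves now contribute nonpositive amounts, as does the addition of $v$ to $x$. Adding children of $v$ to $y$ contributes at most their total weight, which is $1$. Removing $v$ from $y$ contributes $1-e^{g/2}$. Removing the parent of $v$ from $x$, if this is possible, contributes at most $e^{g/2}-1$. Hence $g\le\Gamma+d$.

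Equation~(\ref{eq:EL}) at the empty cascade gives $0\le h(\emptyset)\le d$, so $\theta s\le h\le d+(\Gamma+d)s$. The moves omitted at height $n$ are additions, for which $\varphi>0$. Thus $h^{[n+1]}$ is a supersolution of the height-$n$ problem. Consequently $h^{[n]}$ increases to a limit $h$, which solves Eq.~(\ref{eq:EL}) on all cascades and obeys the same bounds.

\subsection{S2.3. Dependence on the Stiffness}

Let $\cL$ be the Markov generator with rates $\frac d2r(x,y)e^{-[h(y)-h(x)]/2}$. By Eq.~(\ref{eq:grad}), it removes each leaf at a rate of at most $A=\frac d2e^{(\Gamma+d)/2}$.

At finite height, the implicit function theorem shows that $M=\partial_\Gamma h$ exists and solves $(1-\cL)M=s$. We also have $(1-\cL)s\le(1+A)s$. Moreover $(1-\cL)h\ge\Gamma s$, because $\varphi(t)\ge\frac t2e^{-t/2}$. Comparison gives $s/(1+A)\le M\le h/\Gamma$. Integrating and letting $n\to\infty$, we obtain for $\Gamma'>\Gamma$
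\begin{equation}
c\,(\Gamma'-\Gamma)\,s(x)\le h(x;\Gamma')-h(x;\Gamma)\le C\,(\Gamma'-\Gamma)\,[s(x)+1].
\label{eq:lip}
\end{equation}

\section{S3. FACTORIZATION OF THE WEIGHTS}

\subsection{S3.1. Exponential Decay of the Interaction}

A nonempty cascade with root label $i$ consists of its root and of possibly empty subcascades $x_j$, $j\in\ch(i)$. Define
\begin{equation}
U(x)=\Gamma+\sum_{j\in\ch(i)}h_j^{[n-1]}(x_j),\qquad f(x)=U(x)-h_i^{[n]}(x).
\end{equation}
Every move acts on exactly one $x_j$, except the removal of the root from the one-vertex cascade $\bullet$. Hence $U$ solves Eq.~(\ref{eq:EL}) with that single move omitted. Subtracting the two equations and using the mean value theorem, we find
\begin{equation}
(1-\tilde\cL)f=d\big(e^{[h(\bullet)-h(\emptyset)]/2}-1\big)\mathbf 1_{x=\bullet}.
\end{equation}
Here $\tilde\cL$ is a Markov generator on nonempty cascades. Both $U$ and $h$ obey Eq.~(\ref{eq:grad}), so $\tilde\cL$ removes each leaf at a rate of at most $A$, and the source at $\bullet$ lies in $[0,2A]$.

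At most one move lowers $H$, namely the removal of a unique deepest leaf, and it lowers $H$ by one. With $\kappa=A/(1+A)$, it follows that $(1-\tilde\cL)\kappa^{H-1}\ge0$ everywhere, and that $(1-\tilde\cL)\kappa^{H-1}\ge1$ at $\bullet$. Comparison and the limit $n\to\infty$ give
\begin{equation}
0\le f(x)\le2A\kappa^{H(x)-1}.
\label{eq:f}
\end{equation}
For $d=0$, simply $f=0$.

Now put $W_i(x)=w(x)e^{h_i(\emptyset)-h_i(x)}$. Then $W_i(\emptyset)=1$, and for $x\ne\emptyset$
\begin{equation}
W_i(x)=z_i\,e^{f(x)}\prod_{j\in\ch(i)}W_j(x_j),\qquad
z_i=b_i\exp\Big[-\Gamma+h_i(\emptyset)-\sum_{j\in\ch(i)}h_j(\emptyset)\Big].
\label{eq:W}
\end{equation}
Iterating this identity gives Eq.~(\ref{eq:toll}). Note that $c\le z_i\le C$.

\subsection{S3.2. Generating Functions}

Let $Y_i(u)=\sum_xW_i(x)e^{us(x)}\ge1$. Summing Eq.~(\ref{eq:W}) gives
\begin{equation}
Y_i=1+R_i+e^uz_i\prod_{j\in\ch(i)}Y_j,\qquad
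R_i(u)=\sum_{x\ne\emptyset}W_i(x)\big(1-e^{-f(x)}\big)e^{us(x)}\ge0.
\label{eq:Y}
\end{equation}
Since the network is strongly connected, all $Y_i$ are finite if one of them is. In that case
\begin{equation}
Y_i(0)\le C.
\label{eq:Ybound}
\end{equation}
To see this, let $Y_j$ be the largest component. Choose $i$ with $j\in\ch(i)$, and a second child $j'\in\ch(i)$. Then $Y_j\ge Y_i\ge z_iY_jY_{j'}$, so $Y_{j'}\le1/z_i$. Every label descends from $j'$, and each child satisfies $Y_{\rm child}\le CY_{\rm parent}$.

Let $T$ be the Jacobian of the last term of Eq.~(\ref{eq:Y}) with respect to $Y$. It is nonnegative and irreducible, and we denote its Perron eigenvalue by $\sigma$. Primes denote derivatives with respect to $u$. Whenever $Y'$ is finite,
\begin{equation}
(1-T)Y'=q,\qquad q_i=R_i'+e^uz_i\prod_{j\in\ch(i)}Y_j>0,
\label{eq:Y1}
\end{equation}
which forces $\sigma<1$. If $Y(0)<\infty$, this applies at every $u<0$, so $\sigma\le1$ at $u=0$.

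\subsection{S3.3. Smoothness of the Remainder}

Assume $Y(0)<\infty$. In this subsection $T$ and $\sigma$ are evaluated at $u=0$. The nonzero entries of $T$ lie in $[c,C]$, so the entries of $T^m$ are at most $C\sigma^m$.

Let $Y^{(n)}(u)$ be the sum defining $Y(u)$, restricted to $H\le n$, and let $T_n(u)$ be the corresponding Jacobian. The derivative of $Y^{(n)}$ counts cascades with a marked vertex. Apply Eq.~(\ref{eq:W}) along the path from the root to that vertex. The subtrees rooted on this path have distinct heights, so by Eq.~(\ref{eq:f}) the product of their factors $e^f$ lies between $1$ and $G=e^{2A/(1-\kappa)}$. Therefore
\begin{equation}
\partial_uY^{(n)}\le G\sum_{m<n}T_n^m\,Y^{(n)}.
\label{eq:spine}
\end{equation}
Without the height restriction, the same decomposition shows that the mean number of vertices at depth $m$ lies between $c\sigma^m$ and $C\sigma^m$. This identifies $\sigma$ as the effective branching ratio.

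Fix $0<\epsilon\le1$. As long as $0\le u\le\epsilon$ and $Y^{(n)}(u)\le e^\epsilon Y(0)$, we have $T_n(u)\le e^{k\epsilon}T$ entrywise. Equation~(\ref{eq:spine}) then bounds $\partial_uY^{(n)}$ by $CS$, where $S=\sum_{m<n}(\sigma e^{k\epsilon})^m$. By continuity in $u$,
\begin{equation}
Y^{(n)}(u)\le e^\epsilon Y(0)\quad\text{for }0\le u\le\epsilon/(CS).
\end{equation}
This estimate has two consequences.

\textbf{(a)} Take $\epsilon=1/n$. Then $Y^{(n)}(c/n^2)\le C$, so $\sum_{H\le n}Ws^p\le C_pn^{2p}$ for every integer $p\ge0$. By Eq.~(\ref{eq:f}), cascades of height $n$ contribute at most $C_p\kappa^{n-1}n^{2p}$ to the $p$th derivative of $R$ at any $u\le0$. Each height contributes a finite sum that is continuous in $\Gamma$. Hence all $u$-derivatives of $R$ are bounded and jointly continuous in $(\Gamma,u)$, for $u\le0$ and for $\Gamma$ such that $Y(0)<\infty$.

\textbf{(b)} If $\sigma<1$, choose $\epsilon$ with $\sigma e^{k\epsilon}<1$. Then $S$ is bounded in $n$, so $Y(u)<\infty$ for some $u>0$.

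\section{S4. DELOCALIZATION THRESHOLD}

\subsection{S4.1. Identification of the Minimizer}

Let $Z=\sum_xwe^{-h_o}=e^{-h_o(\emptyset)}Y_o(0)$ and $\Gamma_*=\inf\{\Gamma>0:Z<\infty\}$. The number of cascades of size $s$ grows at most exponentially. Since $h\ge\theta s$ and $\theta\to\infty$ as $\Gamma\to\infty$, the value $\Gamma_*$ is finite. For $\Gamma>\Gamma_*$, the lower bound in Eq.~(\ref{eq:lip}) shows that $\rho_\Gamma=we^{-h_o}/Z$ has an exponential moment in $s$. In particular, $\sigma<1$.

Apply the inequality $(a_1-a_2)^2\ge a_1^2(1-t)+a_2^2(1-1/t)$ to each term of $\cG$, with $t=e^{-[h(x+v)-h(x)]/2}$. For any $\rho$ with finite mean, the resulting sums converge absolutely by Eq.~(\ref{eq:grad}). Equation~(\ref{eq:EL}) then gives $d\,\cG[\rho]\ge\av{h-\Gamma s}$, with equality for $\rho=\rho_\Gamma$. Thus
\begin{equation}
\cF[\rho]\ge-\alpha\ln Z+\alpha\sum_x\rho\ln(\rho/\rho_\Gamma).
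\end{equation}
It follows that $\rho_\Gamma$ is the unique minimizer and that $F=-\alpha\ln Z$.

\subsection{S4.2. The Threshold Is Critical}

If $\Gamma_*=0$, then $F$ is finite for all $K>0$, so $K_c\le0$. Suppose now that $\Gamma_*>0$. The weights $we^{-h_i}$ increase as $\Gamma$ decreases. By Eq.~(\ref{eq:Ybound}) and monotone convergence, $Y$ is finite at $\Gamma_*$. By dominated convergence, it is jointly continuous for $\Gamma\ge\Gamma_*$ and $u\le0$. Also, $\rho_\Gamma\to\rho_{\Gamma_*}$ in total variation.

If $\sigma<1$ at $\Gamma_*$, then (b) and the upper bound in Eq.~(\ref{eq:lip}) would make $Z$ finite slightly below $\Gamma_*$. Hence $\sigma=1$ at $\Gamma_*$, and Eq.~(\ref{eq:Y1}) shows that $\av{s}\to\infty$ as $\Gamma\downarrow\Gamma_*$.

Finally, take any $K<\alpha\Gamma_*$ and use $\rho_{\Gamma'}$ as a trial state. Its energy is
\begin{equation}
-\alpha\ln Z(\Gamma')-(\alpha\Gamma'-K)\av{s}_{\Gamma'},
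\end{equation}
which tends to $-\infty$ as $\Gamma'\downarrow\Gamma_*$. Therefore $\Gamma_c=\Gamma_*$. In Secs.~S5 and S6 we assume $\Gamma_c>0$.

\section{S5. THERMODYNAMIC RESPONSE FUNCTIONS}

\subsection{S5.1. Moments of the Size}

At the critical point $(\Gamma,u)=(\Gamma_c,0)$, let $\lambda$ and $\xi$ be the positive left and right Perron vectors of $T$, with $\lambda\cdot\xi=1$. Let $Q$ be the Hessian of the last term of Eq.~(\ref{eq:Y}) with respect to $Y$. Every vertex has at least two children, so $Q_0=\lambda\cdot Q(\xi,\xi)>0$. Put $q_0=\lambda\cdot q$, evaluated at the critical point. It is positive, and finite by (a).

Approach the critical point with $\Gamma\ge\Gamma_c$ and $u\le0$. Since the Perron eigenvalue is simple, $(1-\sigma)(1-T)^{-1}\to\xi\lambda^{\sf T}$. A second derivative of Eq.~(\ref{eq:Y}), together with (a), gives $(1-T)Y''=Q(Y',Y')+O(|Y'|)$. Hence
\begin{equation}
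Y'\simeq\frac{q_0\,\xi}{1-\sigma},\qquad Y''\simeq\frac{Q_0q_0^2\,\xi}{(1-\sigma)^3}.
\label{eq:moments}
\end{equation}
For the distribution tilted by $e^{us}$, we have $\av{s}_u=Y_o'/Y_o$ and $\av{s^2}_u=Y_o''/Y_o$. Therefore
\begin{equation}
\Var_u(s)\simeq B\av{s}_u^3,\qquad B=\frac{Q_0Y_o^2}{q_0\xi_o^2},
\label{eq:B}
\end{equation}
with $Y_o$ evaluated at the critical point.

\subsection{S5.2. Structural Susceptibility}

Fix $\Gamma>\Gamma_c$. The generator $\cL$ is reversible with respect to $\rho_\Gamma$, with Dirichlet form $\cE(g_1,g_2)=-\av{g_1\cL g_2}$. Its total jump rate is $O(s+1)$ and $\rho_\Gamma$ has an exponential moment. Summation by parts is therefore valid for all polynomially bounded functions.

By Eq.~(\ref{eq:lip}), the difference quotients of $h$ in $\Gamma$ are $O(s+1)$. Every pointwise subsequential limit $M$ solves $(1-\cL)M=s$. The difference $g$ of two such limits satisfies $\av{g^2}+\cE(g,g)=0$, so it vanishes. Thus $\partial_\Gamma h=M$ exists, and dominated convergence gives
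\begin{equation}
\partial_KF=\av{M}=\av{s},\qquad
\alpha\chi=-\partial_\Gamma\av{s}=\mathrm{Cov}(s,M)=\Var(M)+\cE(M,M)>0.
\label{eq:chipos}
\end{equation}

Put $N=s-M=-\cL M$. Then $\av{N}=0$ and $\cE(N,M)=\av{N^2}$, so
\begin{equation}
\Var(s)-\alpha\chi=\cE(s,M)=\cE(M,M)+\av{N^2}=\cE(s,s)-\cE(N,N)-\av{N^2}.
\end{equation}
This quantity lies between $0$ and $\cE(s,s)$. By reversibility, $\cE(s,s)$ is the mean total removal rate, which is at most $A\av{s}$. Together with Eq.~(\ref{eq:B}), this proves Eq.~(\ref{eq:fdt}).

It follows that $\alpha\chi\simeq B\av{s}^3$, that is, $\partial_\Gamma\av{s}^{-2}\to2B$. Since $\av{s}^{-2}\to0$ at $\Gamma_c$, integration gives Eqs.~(\ref{eq:mean}) and (\ref{eq:chi}). Equation~(\ref{eq:moments}) then shows that $(1-\sigma)/\delta^{1/2}$ has a finite positive limit.

\subsection{S5.3. Attention Scale}

Set $u=0$, and let $\Lambda_i=\sum_xW_i(x)\sum_{v\in x}\mathrm{depth}(v)$. Attaching a subcascade to the root raises each of its depths by one. Equation~(\ref{eq:W}) therefore gives $\Lambda=T(\Lambda+Y')+\tilde R$, where $0\le\tilde R\le R''$ because the total depth is at most $s^2$. By (a) and Eq.~(\ref{eq:moments}), $\Lambda\simeq Y'/(1-\sigma)$. Since $L^2=\ell^2\Lambda_o/Y_o'$, Eq.~(\ref{eq:L}) follows.

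\section{S6. AVALANCHE STATISTICS}

\subsection{S6.1. The Critical Size Distribution}

Set $\Gamma=\Gamma_c$, and regard $Y$ and $R$ as power series in $\zeta=e^u$. On the closed unit disk, $Y$ is continuous, and $R$ is $C^\infty$ by (a).

\textbf{Step 1: points $\zeta\ne1$ of the unit circle.} The coefficients of $\zeta^0$ and $\zeta^1$ in $Y_i$ are positive, so $|Y_i(\zeta)|<Y_i(1)$. Every nonzero entry of $T$ contains a factor $Y_j$. Hence $T(\zeta)$ has spectral radius below one, and the implicit function theorem makes $Y$ smooth near $\zeta$.

\textbf{Step 2: the point $\zeta=1$.} Equation~(\ref{eq:Y}) is analytic in $Y$ and in the parameters $p=(\zeta-1,\,R-R(1))$, which we treat for now as independent. Write $Y=Y(1)+t\xi+Y_\perp$ with $\lambda\cdot Y_\perp=0$. The matrix $1-T$ is invertible on the complement $\lambda\cdot Y_\perp=0$. The components of Eq.~(\ref{eq:Y}) in this complement therefore determine $Y_\perp=O(|t|^2+|p|)$ as an analytic function of $(t,p)$. The remaining component is the analytic equation
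\begin{equation}
\tfrac12Q_0t^2+\sum_i\lambda_i\Big[R_i-R_i(1)+(\zeta-1)z_i\prod_{j\in\ch(i)}Y_j(1)\Big]+O\big(|t|^3+|t||p|+|p|^2\big)=0.
\end{equation}
By the Weierstrass preparation theorem, it is equivalent to $[t-a(p)]^2=\Xi(p)$, where $a$ and $\Xi$ are analytic and vanish at $p=0$.

Substituting $R=R(\zeta)$ gives $\Xi=(1-\zeta)\Xi_1(\zeta)$, with $\Xi_1$ smooth and $\Xi_1(1)=2q_0/Q_0>0$. Because $Y$ is continuous and increases along the positive real axis, the relevant branch is $t=a-\sqrt\Xi$. Separating even and odd powers of $\sqrt\Xi$, we obtain near $\zeta=1$
\begin{equation}
\frac{Y_o(\zeta)}{Y_o(1)}=\Phi_1(\zeta)+\Phi_2(\zeta)\sqrt{1-\zeta},\qquad\Phi_2(1)=-\sqrt{2/B},
\label{eq:sqrt}
\end{equation}
with $\Phi_1$ and $\Phi_2$ smooth.

\textbf{Step 3: coefficients.} We use Darboux's method~\cite{flajolet}. Subtracting suitable multiples of $(1-\zeta)^{1/2}$ and $(1-\zeta)^{3/2}$ from the left side of Eq.~(\ref{eq:sqrt}) leaves a $C^2$ function on the unit circle. Its Fourier coefficients are $o(s^{-2})$. The coefficient of $\zeta^s$ in $-\sqrt{1-\zeta}$ is $s^{-3/2}/(2\sqrt\pi)+O(s^{-5/2})$, and that in $(1-\zeta)^{3/2}$ is $O(s^{-5/2})$. Hence
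\begin{equation}
P_c(s)=(2\pi B)^{-1/2}s^{-3/2}+o(s^{-2}).
\end{equation}
This proves Eq.~(\ref{eq:P}). Dividing Eq.~(\ref{eq:chi}) by it gives Eq.~(\ref{eq:ratio}).

\subsection{S6.2. The Cutoff Function}

Since $\partial_u\av{s}_u=\Var_u(s)$, Eq.~(\ref{eq:B}) gives $\partial_u\av{s}_u^{-2}\to-2B$ at the critical point. For fixed $t\ge0$ and $u=-t\delta$, it follows that $\av{s}_u^{-2}\simeq2B\delta(1+t)$. Also $Y_o(u)/Y_o(0)\to1$. Therefore
\begin{equation}
\frac{\av{se^{-t\delta s}}}{\av{s}}\to(1+t)^{-1/2},
\end{equation}
which is the Laplace transform of $y^{-1/2}e^{-y}/\sqrt\pi$.

\section{S7. LOCATION OF THE THRESHOLD AND METABOLIC PINNING}

\subsection{S7.1. Vanishing Gradient Term}

For $d=0$ we have $h=\Gamma s$. The products $X_i=\prod_{j\in\ch(i)}Y_j(0)$ then obey
\begin{equation}
X_i=\prod_{j\in\ch(i)}\big(1+e^{-\Gamma}b_jX_j\big).
\end{equation}
For $\Gamma\ge1$, iterating this equation in the height, starting from $X_i=1$, preserves the bound $X_i\le e$. Hence $\Gamma_0\le1$.

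Conversely, suppose that $X=\min_iX_i$ is finite. Concavity of the logarithm gives $\ln X\ge b_*^{-1}\ln(1+e^{-\Gamma}b_*X)$, so
\begin{equation}
e^{-\Gamma}\le\max_{X\ge1}\frac{X^{b_*}-1}{b_*X}=(1-b_*)^{(1-b_*)/b_*}\le e^{-(1-b_*)}.
\end{equation}
Thus $\Gamma_0\ge1-b_*>0$.

\subsection{S7.2. Finite Gradient Term}

Since $\cG\ge0$, we have $\Gamma_c\le\Gamma_0$. For the lower bound, use as a trial state the $d=0$ minimizer at $\Gamma'>\Gamma_0$. It satisfies $\rho(x+v)=b_ve^{-\Gamma'}\rho(x)$. Because $\sum_{v\in\partial x}b_v\le s+1$, for every real $\Gamma$ we get
\begin{equation}
\cF/\alpha\le\big[\Gamma-\Gamma'+d\,\varphi(\Gamma')^2\big]\av{s}+d.
\end{equation}
By Sec.~S4.2, $\av{s}\to\infty$ as $\Gamma'\downarrow\Gamma_0$. Hence $\Gamma_c\ge\Gamma_0-d\,\varphi(\Gamma_0)^2$. The function $\varphi(t)^2/t$ increases on $(0,1]$, and $\varphi(1)^2<1/6$. This proves Eq.~(\ref{eq:bounds}).

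To see that the shift is strict, suppose that $d>0$ and $\Gamma_c=\Gamma_0$. Equation~(\ref{eq:grad}) and $|\partial x|\ge s$ give $\cG[\rho_\Gamma]\ge c\av{s}$, which diverges as $\Gamma\downarrow\Gamma_c$. The other two terms of $\cF$ are bounded below by the $d=0$ free energy, which stays finite at $\Gamma_0$. Then $F\to+\infty$, contradicting $F\le\alpha h_o(\emptyset)\le D$.

\subsection{S7.3. Prescribed Metabolic Budget}

Assume $\Gamma_c>0$. By Eq.~(\ref{eq:chipos}), $\av{s}$ is continuous and strictly decreasing for $\Gamma>\Gamma_c$. It diverges at $\Gamma_c$. It vanishes as $\Gamma\to\infty$, because $W\le e^{-\theta s}$. Each $J>0$ therefore corresponds to exactly one $\Gamma>\Gamma_c$.

On the set $\av{s}=J$, the term $K\av{s}$ is constant, so $\rho_\Gamma$ is the unique minimizer of the two remaining terms. Inverting Eq.~(\ref{eq:mean}) and substituting into Eq.~(\ref{eq:chi}) gives Eq.~(\ref{eq:pin}).

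\end{document}
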